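\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Prob}{\operatorname{Prob}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
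\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypV}{Hypothesis V}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Elliptic curves with many independent small points are sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field. We assume Vojta's height inequality with truncated counting function, a proof of which has recently been announced. We show that, for $r\ge 18$, only $O(X^{24/(r+26)+\eps})$ elliptic curves over $K$ of conductor at most $X$ have $r$ independent points of height at most $C\log X$. The exponent does not depend on $C$, and it tends to $0$ as $r$ grows. For the quadratic twists of a curve without complex multiplication we obtain the exponent $1/(r+1)$ for all $r\geq 1$, which is best possible for $r=1$ and $r=2$. We also show that the number of curves with $r$ such points grows like a power of $X$ over some number field exactly when a nonconstant elliptic curve over $\CC(t)$ has rank at least $r$.

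The geometric input is unconditional. On the base $V$ of any family of elliptic curves with $r\ge18$ independent sections that maps generically injectively to moduli, the divisor $K_V+\frac{24}{r+26}D$ is pseudoeffective, where $D$ is the reduced discriminant. We turn this into a count by cutting sets of rational points with random congruences.
\end{abstract}

\maketitle

\section{Introduction}

This paper bounds the number of elliptic curves over a number field $K$ that have many independent points of polynomial size. For an elliptic curve $E/K$, let $R(E)$ be the product of the norms of its primes of bad reduction. Let $\cN_r(X,C)$ be the number of $K$-isomorphism classes of elliptic curves with $R(E)\le X$ that have $r$ linearly independent $K$-points of canonical height at most $C\log X$.

Our arithmetic results assume the following case of Vojta's conjecture \cite{Voj98}.

\begin{hypV}
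Let $Z$ be a smooth projective variety over a number field $K$, let $B$ be a simple normal crossings divisor and $A$ an ample divisor on $Z$, and let $\eps>0$. Then all $x\in Z(K)$ outside a proper closed subset satisfy
\[
h_{K_Z+B}(x)\le N^{(1)}_B(x)+\eps h_A(x)+O(1).
\]
\end{hypV}

Here $N^{(1)}_B(x)$ is the sum of $\log\Nm\p$ over the primes $\p$, outside a fixed finite set, at which $x$ meets $B$ on a fixed model. A proof of Vojta's conjecture has been announced in a recent preprint of OpenAI; see the account in \cite{EIP26}. We have not checked that proof, so we keep the inequality as a hypothesis.

\begin{theorem}\label{thm:main}
Assume Hypothesis V. Let $r\ge 18$, and put
\[
\theta_r:=\min\left(\frac12,\ \frac{24}{r+26}\right).
\]
Then for all $C,\eps>0$ we have
\[
\cN_r(X,C)\ll_{K,r,C,\eps} X^{\theta_r+\eps}.
\]
\end{theorem}

Since $R(E)$ is at most the norm of the conductor, the same bound holds when curves are ordered by conductor or by discriminant. Over $\Q$ it also applies to the curves $y^2=x^3+Ax+B$ of naive height $\max(4|A|^3,27B^2)\le X$, of which there are $\asymp X^{5/6}$.

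For quadratic twists we obtain a stronger bound, valid for every $r$.

\begin{theorem}\label{thm:twists}
Assume Hypothesis V. Let $E_0/K$ be an elliptic curve without complex multiplication, and let $r\ge1$. The number of quadratic twists of $E_0$ counted by $\cN_r(X,C)$ is $\ll_{E_0,r,C,\eps}X^{1/(r+1)+\eps}$.
\end{theorem}

\begin{remark}
Over $\Q$, Gouv\^ea and Mazur \cite{GM91} construct $\gg X^{1/2-\eps}$ such twists when $r=1$. Rubin and Silverberg \cite{RS01} construct $\gg X^{1/3}$ when $r=2$ and the $2$-torsion of $E_0$ is rational. So Theorem \ref{thm:twists} is sharp in these cases, and no construction whose points have polynomial size can improve those two exponents.
\end{remark}

Our third theorem says for which $r$ there is any power growth.

\begin{theorem}\label{thm:equiv}
Assume Hypothesis V. For each $r\ge1$, the following are equivalent.
\begin{enumerate}[label={\upshape(\roman*)}]
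\item For some number field $K$ and some $C,\theta>0$, we have $\cN_r(X,C)\ge X^\theta$ for arbitrarily large $X$.
\item Some nonconstant elliptic curve over $\CC(t)$ has rank at least $r$.
\end{enumerate}
\end{theorem}

Our starting point is the work of Alp\"oge and Ho \cite{AH18}. They bound the number of integral points on a Weierstrass model by $2^{\rank E(K)}$ times a factor that is harmless on average. Their moment bounds stop at order $\log_25$ because of what is known about large ranks: by Bhargava and Shankar \cite{BS13}, the curves of rank at least $r$ have upper density $O(5^{-r})$. Under the generalized Riemann hypothesis and the conjecture of Birch and Swinnerton-Dyer, Heath-Brown \cite{HB04} shows that this density decays faster than exponentially.

Far more should be true. Park, Poonen, Voight, and Wood \cite{PPVW19} predict $X^{(21-r)/24+o(1)}$ curves over $\Q$ of naive height at most $X$ and rank at least $r$ for $1\le r\le20$, and finitely many of rank greater than $21$. We know of no power saving for any fixed $r$. One way for such a heuristic to fail is through special algebraic families, whose points have polynomial size. Theorem \ref{thm:main} bounds the contribution of all points of polynomial size, whether or not they come from a family.

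Conjectures of Lang and Vojta have long been known to give uniform bounds for rational and integral points \cite{CHM97,Abr97}. Those arguments use that a high fibered power is of (log) general type. The fibered powers of the universal elliptic curve have Kodaira dimension at most $1$, so the arguments do not apply to ranks. Applied directly, Hypothesis V only places our tuples of points in an unknown exceptional set depending on $C$, and one still has to count the points of that set.

\begin{remark}
Our theorems fall short of a power saving for the full Mordell--Weil rank. They say nothing about generators whose height is larger than every multiple of $\log X$, and in the model of \cite{PPVW19} most curves of small positive rank have such generators. The implied constants depend on $C$, although the exponents do not.
\end{remark}

\begin{remark}\label{rmk:sharp}
A nonconstant curve over $K(t)$ of rank $r$ with $n$ geometric places of bad reduction gives $\cN_r(X,C)\gg X^{1/n}/\log X$, after enlarging $K$ and for suitable $C$; see \S\ref{sec:proofs}. Such curves are known with $r=18$ over $\Q(t)$ \cite{Elk07} and with $r=68$ over $\overline\Q(t)$ \cite{Shi92}. An exponent $o(1/r)$ in Theorem \ref{thm:main}, valid for all $K$, would show that ranks over $\CC(t)$ are $o(n)$. As far as we know, this is open.
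\end{remark}

\subsection*{Method of proof}
We regard a curve with $r$ points as a rational point on a moduli space $M$. In Section \ref{sec:geometry} we prove that $K_V+\theta_rD$ is pseudoeffective on a resolution $V$ of \emph{every} subvariety of $M$ along which the points are independent. For $V$ of large dimension we use a pluricanonical form built from the cusp form of weight $12$, as in the study of $\overline M_{1,11}$ \cite{BF06}. For $V$ of small dimension we adapt the bend-and-break argument of Miyaoka and Mori \cite{MM86} so that it controls the number of bad fibers. The idea of breaking off many rational curves in a single degeneration appears in work of Jovanovic, Lehmann, and Riedl \cite{JLR25}.

We then deduce an upper bound of the kind predicted by Batyrev and Manin \cite{BM90}. In Section \ref{sec:congruent} we apply Hypothesis V to a blow-up of a high fibered power, and find that points satisfying one linear congruence of large modulus lie on a hypersurface. Blow-ups were used in this way by Silverman \cite{Sil05} for greatest common divisors, and by McKinnon \cite{McK11} to count points on K3 surfaces. In Section \ref{sec:counting} we induct on the dimension, as in Heath-Brown's determinant method \cite{HB02}. A plain induction would lose a factor $X^{\theta_r}$ in each dimension, and we avoid this loss by choosing the congruences at random.

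\subsection*{Notation}
We fix an embedding of $\overline K$ in $\CC$. Heights are logarithmic and relative to $K$, so that a prime $\p$ contributes multiples of $\log\Nm\p$. An elliptic curve over $\CC(t)$ is \emph{constant} if it is the base change of a curve over $\CC$. A property holds at a \emph{very general} point if it holds outside countably many proper closed subsets. We abbreviate ``simple normal crossings'' to snc.

\section{Families of elliptic curves with independent sections}\label{sec:geometry}

Nothing in this section uses Hypothesis V.

\subsection{Preliminaries on the moduli space}
An elliptic curve with a point $P_1$ of order greater than $3$ is uniquely isomorphic to a curve in Tate normal form
\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad P_1=(0,0).
\]
Let $M\subset\Aff^{2r}$ be the variety of tuples $z=(b,c,x_2,y_2,\dots,x_r,y_r)$ for which this equation has discriminant $\Delta\ne0$ and is satisfied by each $P_i=(x_i,y_i)$. We write $E_z$ for the curve and $j$ for its $j$-invariant. A point of $M$ is determined by the isomorphism class of $(E_z,P_1,\dots,P_r)$. We call $z$ \emph{independent} if $P_1,\dots,P_r$ are linearly independent over $\Z$.

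At a discrete valuation $v$ of residue characteristic other than $2$ and $3$, an elliptic curve has bad reduction if and only if
\begin{equation}\label{eq:bad}
v(j)<0\quad\text{or}\quad 12\nmid v(\Delta).
\end{equation}

\begin{lemma}\label{lem:ratcurve}
Let $g\colon\PP^1\dashrightarrow M_\CC$ be a nonconstant rational map whose image contains an independent point. The corresponding elliptic curve over $\CC(t)$ is nonconstant, has rank at least $r$, and has at least $(r+4)/2$ places of bad reduction.
\end{lemma}

\begin{proof}
All $\CC(t)$-points of a constant curve are constant, so a constant curve would make $g$ constant. The $P_i$ are independent because they are so at one point. A nonconstant curve with $n$ bad places has conductor of degree at most $2n$, so its rank is at most $2n-4$ by the Ogg--Shafarevich bound \cite{Shi92}.
\end{proof}

\begin{definition}
An irreducible subvariety $W\subset M_\CC$ of positive dimension is \emph{nondegenerate} if it contains an independent point. Each linear relation is a closed condition, so a very general point of $W$ is then independent.

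For a smooth projective variety $V$ birational to $W$, let $D_V$ be the sum of the prime divisors of $V$ at which the elliptic curve over $\CC(V)$ has bad reduction. For $\delta\ge0$, we say that $W$ is \emph{$\delta$-positive} if $K_V+\delta D_V$ is pseudoeffective for every such $V$.
\end{definition}

A $\delta$-positive variety is $\delta'$-positive for every $\delta'\ge\delta$. We will use the theorem of Boucksom, Demailly, P\u aun, and Peternell \cite{BDPP13}: a divisor on $V$ is pseudoeffective if and only if it has nonnegative degree on every covering family of irreducible curves. As they deduce, $K_V$ is pseudoeffective if and only if $V$ is not uniruled.

\subsection{Subvarieties of large dimension}

\begin{proposition}\label{prop:form}
Let $W\subset M_\CC$ be nondegenerate of dimension $w$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $w\ge3$, then $W$ is $\max\bigl(0,\frac{11-w}{12}\bigr)$-positive.
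\item If $w\ge2$ and $j$ is constant on $W$, different from $0$ and $1728$, then $W$ is $0$-positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Outside $D_V$ and a subset of codimension $2$, the curve and its sections extend over $V$. Locally on this open set, write the curve as $\CC/(\Z+\tau\Z)$ and represent $P_i$ by a holomorphic function $\xi_i$. These functions determine the point of $M$, so $d\tau,d\xi_1,\dots,d\xi_r$ span the cotangent space at a general point. After renumbering the $\xi_i$, we obtain a nonzero form
\[
\Phi:=\begin{cases}
\Bigl(q\prod_{n\ge1}(1-q^n)^{24}\Bigr)^{w+1}(d\tau\wedge d\xi_1\wedge\dots\wedge d\xi_{w-1})^{\otimes12}&\text{if $j$ is nonconstant},\\[2pt]
(d\xi_1\wedge\dots\wedge d\xi_w)^{\otimes12}&\text{if $j$ is constant},
\end{cases}
\]
where $q=e^{2\pi i\tau}$.

The form $\Phi$ is independent of the choices. Adding $a+a'\tau$ to $\xi_i$, with $a,a'$ constant, does not change it. In the first case the wedge product has weight $-(w+1)$ under $\mathrm{SL}_2(\Z)$, which is cancelled by the cusp form. In the second case we fix $\tau$, and the automorphisms of the curve have order dividing $12$. By Hartogs's theorem, $\Phi$ is a holomorphic section of $12K_V$ on $V\setminus D_V$.

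Take coordinates $t,t_2,\dots,t_w$ at a general point of a component $\{t=0\}$ of $D_V$. Define the \emph{logarithmic order} of $\Phi$ to be its order of vanishing relative to $(d\log t\wedge dt_2\wedge\dots\wedge dt_w)^{\otimes12}$. A base change $t=s^e$ multiplies it by $e$.

Suppose that $j$ has a pole along $t=0$. Then $q$ is divisible by $t$. After a base change of degree at most $2$ the curve is a Tate curve, and $q$ and each $e^{2\pi i\xi_i}$ are units times powers of $s$. So $d\tau$ and the $d\xi_i$ are logarithmic forms, and the logarithmic order is at least $w+1$.

Otherwise the curve acquires good reduction after a base change of minimal degree $e\in\{2,3,4,6\}$. A generator of the Galois group acts on the fibers over $s=0$ by a nontrivial automorphism that fixes each $P_i$. Hence the $P_i$ are torsion along $s=0$, and $\xi_i=a_i+a_i'\tau+sf_i$ with $a_i,a_i'\in\Q$ and $f_i$ holomorphic. Each $d(sf_i)$ is $s$ times a logarithmic form. So the logarithmic order is at least $12k/e$, where $k\in\{w-1,w\}$ is the number of $\xi_i$ occurring in $\Phi$. For $w\ge3$ this is at least $2(w-1)\ge w+1$.

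Thus for $w\geq3$ the form $\Phi$ has poles of order at most $11-w$ along $D_V$, which proves (i). In (ii) only the second case occurs, with $e=2$ and $k=w$. The logarithmic order is then at least $6w\ge12$, so $\Phi$ is holomorphic.
\end{proof}

\subsection{Subvarieties of small dimension}
The usual bend-and-break theorem bounds the degree of a rational curve with respect to a nef divisor. The divisor $D_V$ need not be nef, so we count bad fibers directly.

\begin{proposition}\label{prop:bb}
A nondegenerate $W\subset M_\CC$ of dimension $w$ is $\frac{2(w+1)}{r+2}$-positive.
\end{proposition}

\begin{proof}
Put $\nu:=(r+2)/2$ and $D:=D_V$, and embed $V$ in $\PP^N$ with hyperplane class $H$. Suppose that $K_V+\frac{w+1}{\nu}D$ is not pseudoeffective. By \cite{BDPP13}, there are a covering family of curves $\Gamma$ and an $\eta>0$ with
\begin{equation}\label{eq:negative}
(w+1)(D+\eta H)\cdot\Gamma<-\nu\,K_V\cdot\Gamma.
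\end{equation}
Identify a dense open $U\subset V$ with an open subset of $W$. On $U$, the function $j$ is regular and $\Delta$ is a unit. On $V\setminus D$, the function $j$ is regular and the divisor of $\Delta$ is divisible by $12$. Spread all of this out over a finitely generated subring of $\CC$.

\smallskip\noindent\emph{Step 1: reduction to characteristic $p$.}
Let $g\colon\PP^1\to V$ be a morphism, over any algebraically closed field, with $g(0)\in U$. Call a point of $\PP^1$ \emph{bad} if $j\circ g$ and $\Delta\circ g$ satisfy \eqref{eq:bad} there. Let $\cR$ be the set of nonconstant such $g$ that have degree at most $\nu/\eta$ and fewer than $\nu+1$ bad points. It is a constructible subset of a scheme of finite type.

As $\nu+1=(r+4)/2$, Lemma \ref{lem:ratcurve} shows that $g(0)$ is never independent for $g\in\cR(\CC)$. So the constructible set $\{g(0):g\in\cR\}$ is not dense in the generic fiber. After localizing the base ring, it misses an open set $U'\subset U$ that is dense in every fiber.

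Choose a member $\Gamma$ of the covering family that meets $U'$, and replace it by its normalization, of genus $\gamma$. Spread it out as well, and reduce everything to a field $\overline\FF_p$. We will find $g\in\cR(\overline\FF_p)$ with $g(0)\in U'$, which is a contradiction.

\smallskip\noindent\emph{Step 2: a degeneration with many base points.}
Let $f_q\colon\Gamma\to V$ be the composite with a Frobenius morphism of large degree $q$, and put
\[
L:=f_q^*H,\qquad k:=\left\lfloor\frac{-qK_V\cdot\Gamma}{w+1}\right\rfloor-\gamma.
\]
Choose distinct points $c_1,\dots,c_k\in\Gamma$ with $v_i:=f_q(c_i)\in U'$. The scheme of morphisms $\Gamma\to V$ has dimension at least $-qK_V\cdot\Gamma+w(1-\gamma)$ at $f_q$. Requiring $f(c_i)=v_i$ for all $i$, and $f^*H\cong L$, imposes at most $kw+\gamma$ conditions. So these morphisms include an irreducible family $Q$ through $f_q$ of dimension at least $k$.

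Regard $Q$ as a subset of the projective space of tuples $s=(s_0,\dots,s_N)$ of sections of $L$. On its closure $\overline Q$, the vector $s(c_i)$ lies on the line defined by $v_i$, so $s(c_i)=0$ is a single linear condition. Hence some $\bar s\in\overline Q$ vanishes at every $c_i$, say to order $m_i\ge1$.

Let $\KK$ be the completed algebraic closure of the field of Laurent series over $\overline\FF_p$. Choose $s\in Q(\KK)$ reducing to $\bar s$, and let $f\colon\Gamma_\KK\to V_\KK$ be the corresponding morphism. Let $n_i$ be the number of points of $f^{-1}(D)$ in the residue disc of $c_i$. Then
\[
\sum_{i=1}^k(n_i+\eta m_i)\le q(D+\eta H)\cdot\Gamma.
\]
By \eqref{eq:negative}, the right side is less than $k\nu$ when $q$ is large. Fix $i$ with $n_i+\eta m_i<\nu$.

\smallskip\noindent\emph{Step 3: a rational curve through $v_i$.}
Identify the residue disc of $c_i$ with $\{|t|<1\}$, with $c_i$ at $t=0$. Choose coordinates over $\overline\FF_p$ so that $v_i=(1:0:\dots:0)$ and $\bar s_0$ vanishes to order exactly $m_i$. Then $s_0$ has a zero $a\ne0$ in the disc. The functions $s_l/s_0$, for $l\ge1$, all vanish at $0$, and at least one has a pole at $a$.

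Consider the closed discs $|t|\le\rho$, with $\rho$ increasing from $0$ to $|a|$, followed by the discs $|t-a|\le\rho$, with $\rho$ decreasing from $|a|$ to $0$. Along this path the largest Gauss norm of the $s_l/s_0$ is continuous and piecewise monomial in $\rho$, and it runs from $0$ to $\infty$. Write the first disc on which it equals $1$ as $\{a'+\lambda\zeta:|\zeta|\le1\}$, with $a',\lambda\in\KK$.

On this disc the $s_l/s_0$ reduce to rational functions of $\zeta$ that are not all zero. They all vanish at the point of $\PP^1$ corresponding to the direction from which the path arrives, since their norms were less than $1$ just before. So the reduction of $f(a'+\lambda\zeta)$ is a nonconstant map $g\colon\PP^1\to V$ whose image contains $v_i$. A general linear combination of the $s_l$ has only $m_i$ zeros in the residue disc, so $\deg g\le m_i\le\nu/\eta$.

\smallskip\noindent\emph{Step 4: the bad points of $g$.}
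Each point $\zeta_0\in\Aff^1(\overline\FF_p)$ corresponds to an open subdisc of our closed disc. By Weierstrass preparation, $\ord_{\zeta_0}(\Delta\circ g)$ is the number of zeros minus the number of poles of $\Delta\circ f$ in that subdisc. The same holds for $j$, unless $j\circ g$ is identically zero.

If the subdisc misses $f^{-1}(D)$, then on it $j\circ f$ has no poles, and all zeros and poles of $\Delta\circ f$ have order divisible by $12$. So $\zeta_0$ is not bad. Allowing for $\zeta=\infty$, we find that $g$ has at most $n_i+1<\nu+1$ bad points. After a change of parameter, $g$ lies in $\cR$ and $g(0)=v_i\in U'$. This is the required contradiction.
\end{proof}

\begin{corollary}\label{cor:positive}
Let $W\subset M_\CC$ be nondegenerate.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $r\ge18$, then $W$ is $\theta_r$-positive.
\item If $j=j(E_0)$ on $W$, where $E_0$ has no complex multiplication, then $W$ is $\frac1{r+1}$-positive.
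\item If no nonconstant elliptic curve over $\CC(t)$ has rank at least $r$, then $W$ is $0$-positive.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The variety $W$ is $\frac12$-positive by Proposition \ref{prop:bb} if $w\le4$, and by Proposition \ref{prop:form} if $w\ge5$. If $w\le2$, then $\frac{2(w+1)}{r+2}\le\frac{24}{r+26}$. If $w\ge3$, both propositions apply, and
\[
\min\left(\frac{2(w+1)}{r+2},\ \frac{2(11-w)}{24}\right)\le\frac{2(w+1)+2(11-w)}{(r+2)+24}=\frac{24}{r+26}.
\]

(ii) By Proposition \ref{prop:form}(ii) we may assume that $V$ is a curve, and then that $V=\PP^1$. The elliptic curve is the twist of $E_0$ by a double cover of $\PP^1$, which is nontrivial by Lemma \ref{lem:ratcurve}. This cover is branched exactly over $D_V$, so it has genus $\frac12\deg D_V-1$. The $P_i$ give $r$ independent homomorphisms from its Jacobian to $E_0$. As $\operatorname{End}E_0=\Z$, the genus is at least $r$. Thus $\deg D_V\ge2(r+1)$.

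(iii) By Lemma \ref{lem:ratcurve}, the variety $W$ is not uniruled.
\end{proof}

\section{Points satisfying a congruence}\label{sec:congruent}

In this section and in \S\ref{sec:count} we assume Hypothesis V. We fix a closed $K$-subvariety $M'\subset M$ and a rational number $0\le\delta\le\frac12$ such that every nondegenerate subvariety of $M'_\CC$ is $\delta$-positive.

Our induction will meet subvarieties that vary with $X$, so we work in families. A \emph{good family} consists of a smooth geometrically irreducible affine $K$-variety $Y$ and a locally closed affine subvariety $U\subset Y\times M'$ with the following properties:
\begin{itemize}
\item $U$ is smooth and surjective over $Y$;
\item the fibers $U_y$ are geometrically irreducible of dimension $w\ge1$;
\item a very general fiber is nondegenerate.
\end{itemize}
We spread out $U\subset Y\times\Aff^{2r}$ over a ring of $S$-integers, keeping $U\to Y$ smooth.

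Let $\p\notin S$ have prime norm $p$, and let $u\in\FF_p^{2r}$. We call $z\in U_y(K)$ \emph{regular at $(\p,u)$} if $(y,z)$ is a $\p$-integral point of $U$, and the linear form $u$ does not vanish on the tangent space to the fiber at its reduction.

\begin{proposition}\label{prop:cell}
Let $U\to Y$ be a good family, and let $C,\eta>0$. There are a dense open $Y^\circ\subset Y$ and constants $d_0,X_0$ with the following property.

Let $X\ge X_0$, and let $y\in Y^\circ(K)$ satisfy $h(y)\le C\log X$. Let $(\p_1,u_1),\dots,(\p_k,u_k)$ be pairs as above, with distinct norms $p_l\ge X_0$ whose product $q$ satisfies $X^{\delta+\eta}\le q\le X^2$. Let $\cC\subset U_y(K)$ be a set of points $z$ with $h(z)\le C\log X$ and $R(E_z)\le X$. Suppose that, for each $l$, all points of $\cC$ are regular at $(\p_l,u_l)$ and give the same value of $u_l\cdot z$ modulo $\p_l$.

Then some polynomial over $\overline K$ of degree at most $d_0$ vanishes on $\cC$ but not on all of $U_y$.
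\end{proposition}

We need the following form of the positivity of relative canonical bundles. It follows from \cite{BP08}, or from \cite{PT18}, after adding an arbitrarily small ample class to $\delta B$.

\begin{theorem}[Berndtsson--P\u aun]\label{thm:BP}
Let $f\colon Z\to Y'$ be a surjective morphism, with connected fibers, of smooth complex projective varieties. Let $B$ be an snc divisor on $Z$, and let $0\le\delta<1$ be rational. If $K_Z+\delta B$ is pseudoeffective on a very general fiber, then $K_Z-f^*K_{Y'}+\delta B$ is pseudoeffective.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
After shrinking $Y$, we may embed $U$ as the complement of a relative snc divisor in a smooth projective $Y$-scheme $\mathcal V$ on which $j$ is a morphism to $\PP^1$. Fix a smooth projective compactification $Y'$ of $Y\times\Aff^{2r}$. There is a constant $C_1$ such that
\begin{equation}\label{eq:base}
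|h_{K_{Y'}}(y,u)|\le C_1\log X
\end{equation}
whenever $h(y)\le C\log X$ and $u\in\Z^{2r}$ has entries of size at most $X^3$. Fix an integer $m$ with
\begin{equation}\label{eq:m}
(m-2)\eta\ge2\delta+C_1+2.
\end{equation}

\smallskip\noindent\emph{Step 1: the fibered power.}
Let $U^*$ be the product of $\Aff^{2r}$ with the $m$-th fibered power of $U$ over $Y$. We write its points as $x=(y,u,z_1,\dots,z_m)$. It carries $m$ elliptic curves $E_i$, with invariants $j_i$ and $\Delta_i$.

Compactify the product of $\Aff^{2r}$ with the $m$-th fibered power of $\mathcal V$ to a smooth projective variety $Z$. By resolution of singularities in the form of \cite{Sza94}, we may assume that $Z\setminus U^*$ is an snc divisor, and that the $j_i$ and the projection to $Y'$ are morphisms. Let $B\subset Z\setminus U^*$ be the sum of the prime divisors at which some $E_i$ has bad reduction.

A very general fiber of $Z\to Y'$ is $V^m$, where $V$ is a smooth model of a nondegenerate subvariety of $M'_\CC$. By \eqref{eq:bad}, the restriction of $B$ to this fiber contains the $m$ pullbacks of $D_V$. Since $K_V+\delta D_V$ is pseudoeffective, Theorem \ref{thm:BP} shows that $K_Z-K_{Y'}+\delta B$ is pseudoeffective.

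\smallskip\noindent\emph{Step 2: the truncated counting function.}
Enlarge $S$ so that it contains the primes above $6$, so that $Z$ and the $j_i$ extend over the $S$-integers, and so that the divisors of the $\Delta_i$ have no vertical components. Let $x\in U^*(K)$, and suppose that its total intersection multiplicity with $B$ at a prime $\p\notin S$ is exactly $1$. Then $x$ meets a single component $B_0$ at $\p$, and some $E_i$ has bad reduction along $B_0$.

If $j_i$ has a pole along $B_0$, then $v_\p(j_i(x))<0$. Otherwise $v_\p(\Delta_i(x))\equiv\ord_{B_0}\Delta_i\not\equiv0\pmod{12}$. In both cases $E_{z_i}$ has bad reduction at $\p$. So if $R(E_{z_i})\le X$ for all $i$, then
\[
2N_B^{(1)}(x)\le h_B(x)+m\log X+O(1).
\]
We also have $N^{(1)}_B(x)\le h_B(x)+O(1)$. Adding $\delta$ times the first inequality to $1-2\delta\ge0$ times the second gives
\begin{equation}\label{eq:truncated}
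N_B^{(1)}(x)\le(1-\delta)h_B(x)+\delta m\log X+O(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the blow-up.}
Let $U^{**}\subset U^*$ be the open set where the linear form $u$ is nonzero on the tangent space to $U_y$ at every $z_i$. The map $(u\cdot z_1,\dots,u\cdot z_m)\colon U^{**}\to\Aff^m$ is smooth. Hence
\[
\Lambda:=\{x\in U^{**}:u\cdot z_1=\dots=u\cdot z_m\}
\]
is smooth of codimension $m-1$.

Choose a birational morphism $\pi\colon Z'\to Z$, with $Z'$ smooth and projective, which over $U^{**}$ is the blow-up of $\Lambda$, and for which $B':=(\pi^*B)_{\rm red}$ is snc. Let $\Xi$ be the closure of the exceptional divisor over $\Lambda$. Enlarge $S$ so that these constructions extend over the $S$-integers. Since $(Z,B)$ is log canonical, the divisor
\[
K_{Z'}+B'-\pi^*(K_Z+B)-(m-2)\Xi
\]
is effective. Also $N^{(1)}_{B'}\le N_B^{(1)}+O(1)$.

From now on we consider only points $x\in(U^{**}\setminus\Lambda)(K)$ with $(y,u)$ as in \eqref{eq:base}, with $h(z_i)\le C\log X$, and with $R(E_{z_i})\le X$. Fix an ample divisor $A$ on $Z'$. These points have $h_A(x)\ll\log X$, so we may choose $\eps>0$ with $2\eps h_A(x)\le\log X$. Outside a proper closed subset, Hypothesis V for $(Z',B')$ and \eqref{eq:truncated} give
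\[
h_{K_Z+\delta B}(x)+(m-2)h_\Xi(x)\le\delta m\log X+\eps h_A(x)+O(1).
\]
A pseudoeffective class plus $\eps A$ is big. So outside a proper closed subset, Step 1 and \eqref{eq:base} give
\[
h_{K_Z+\delta B}(x)\ge-C_1\log X-\eps h_A(x)-O(1).
\]
Hence there is a polynomial $G(y,u,z_1,\dots,z_m)$, vanishing on $\Lambda$ but not on all of $U^*$, such that
\begin{equation}\label{eq:upper}
(m-2)h_\Xi(x)\le(\delta m+C_1+1)\log X+O(1)\qquad\text{whenever }G(x)\ne0.
\end{equation}
Let $d_0:=\deg G$. Let $Y^\circ$ be the dense open set of $y$ for which $G$ does not vanish identically on $\Aff^{2r}\times U_y^m$.

\smallskip\noindent\emph{Step 4: the hypersurface.}
Let $y$, the pairs $(\p_l,u_l)$, and $\cC$ be as in the statement. A nonzero polynomial of degree at most $d_0$ cannot vanish on a grid with $d_0+1$ points on each side. So there is a $u\in\Z^{2r}$, with $u\equiv u_l\pmod{p_l}$ for all $l$ and with entries at most $(d_0+1)q\le X^3$, such that $G(y,u,\cdot)$ does not vanish on all of $U_y^m$.

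Suppose that $G(x)\ne0$ for some $z_1,\dots,z_m\in\cC$. At each $\p_l$, the point $x$ is integral on $U^{**}$ and reduces into $\Lambda$. Therefore
\[
h_\Xi(x)\ge\log q-O(1)\ge(\delta+\eta)\log X-O(1).
\]
For large $X$ this contradicts \eqref{eq:m} and \eqref{eq:upper}. So $G(y,u,\cdot)$ vanishes on $\cC^m$.

Let $i\ge1$ be the least index for which it vanishes on $\cC^i\times U_y^{m-i}$. Choose a $\overline K$-point of $\cC^{i-1}\times U_y^{m-i+1}$ at which it is nonzero, and substitute all the entries of this point except the $i$-th. The resulting polynomial in $z_i$ has the required properties.
\end{proof}

\begin{remark}
The restriction $\delta\le\frac12$ is used in \eqref{eq:truncated}, since a point tangent to a divisor of additive reduction may have good reduction. It is the source of the condition $r\ge18$ in Theorem \ref{thm:main}.
\end{remark}

\section{Counting elliptic curves with independent small points}\label{sec:counting}

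\subsection{Random partitions}
The next lemma says that if the cells of a random partition of a large set lie on hypersurfaces, then a large part of the whole set lies on one subvariety. The number $w$ of extra partitions that it needs does not depend on the degree $d$, and this will be essential.

Let $\cQ\subset\Aff^{2r}(\overline K)$ be finite and nonempty, and let $\Omega$ be a finite probability space. For each $\omega\in\Omega$, let $\phi_\omega$ be a map from $\cQ$ to a set of size $L$. Suppose that, for some $\kappa\ge1$,
\begin{equation}\label{eq:collision}
\Prob_\omega\bigl(\phi_\omega(z)=\phi_\omega(z')\bigr)\le\kappa/L\qquad\text{for all }z\ne z'.
\end{equation}
The \emph{cells} of $\bom=(\omega_1,\dots,\omega_l)\in\Omega^l$ are the fibers of $(\phi_{\omega_1},\dots,\phi_{\omega_l})$. We give $\cQ$ the uniform measure.

\begin{lemma}\label{lem:partition}
For positive integers $w,k,d$ there are constants $\beta>0$ and $d'$ with the following property. Suppose that each cell of each $\bom\in\Omega^k$ is assigned at most $d$ irreducible varieties of dimension less than $w$ and degree at most $d$. Suppose also that, with probability at least $1-\beta$ over $(z,\bom)\in\cQ\times\Omega^k$, the point $z$ lies on a variety assigned to its cell. Then
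\[
|\cQ|\le d'\bigl(L^{k+w}+\kappa^{k+w}\cM\bigr),
\]
where $\cM$ is the largest number of points of $\cQ$ on an irreducible variety of dimension less than $w$ and degree at most $d'$.
\end{lemma}

\begin{proof}
Put $d_k:=d$ and $\beta_k:=\beta$, and define
\[
d_{l+1}:=(l+1)^2d_l^4,\qquad \beta_{l+1}:=(l+1)(\beta_l+\beta)+\beta.
\]
Choose $\beta$ so that $\beta_{k+w}<1$, and put $d':=d_{k+w}\beta^{-(k+w)}$. Suppose that the conclusion fails.

A \emph{labelling of level $l$} assigns to pairs $(z,\bom)\in\cQ\times\Omega^l$, outside a set of probability at most $\beta_l$, an irreducible variety $V(z,\bom)$ containing $z$. We require that the labels have dimension less than $k+w-l$ and degree at most $d_l$, and that at most $d_l$ labels occur on any cell. A labelling of level $k$ exists by assumption, and none of level $k+w$ can exist. So it suffices to pass from level $l<k+w$ to level $l+1$.

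First erase every label that is carried by fewer than $\beta|\cQ|/(d_lL^l)$ points of its cell. There are at most $L^l$ cells, so this erases a set of probability at most $\beta$. For fixed $z$ and $V$, let $\mu(z,V)$ be the probability over $\bom$ that $z$ still has the label $V$. By \eqref{eq:collision}, the expected number of points of $V$ in the cell of $z$ is at most $1+\cM(\kappa/L)^l$. Hence
\[
\mu(z,V)\le\frac{d_l(L^l+\kappa^l\cM)}{\beta|\cQ|}\le\frac{d_l}{\beta d'}\le\beta^l.
\]

Now let $\bom\in\Omega^{l+1}$, and let $V_i$ be the label of $z$ for the tuple obtained by omitting $\omega_i$. All $l+1$ labels are defined outside a set of probability $(l+1)(\beta_l+\beta)$. For fixed $z$, the Loomis--Whitney inequality bounds the probability that they are all defined and equal by
\[
\sum_V\mu(z,V)^{(l+1)/l}\le\max_V\mu(z,V)^{1/l}\le\beta.
\]
So outside a set of probability $\beta_{l+1}$, two of the labels $V_a$ and $V_b$ are different. Take as the new label a component of $V_a\cap V_b$ through $z$. It has dimension less than $k+w-l-1$.

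At most $(l+1)d_l$ old labels occur on a cell of $\bom$. By B\'ezout's inequality, any two of them meet in at most $d_l^2$ components, each of degree at most $d_l^2$. We have therefore built a labelling of level $l+1$.
\end{proof}

\subsection{The counting theorem}\label{sec:count}
We keep the assumptions of Section \ref{sec:congruent}. Let $\cP=\cP(X,C)$ be the set of independent points $z\in M'(K)$ with $R(E_z)\le X$ and $h(z)\le C\log X$.

\begin{theorem}\label{thm:count}
For all $C,\eps>0$ we have $|\cP|\ll X^{\delta+\eps}$.
\end{theorem}

\begin{proof}
We prove by induction on $w$ that, for all $d$ and $\eps$,
\begin{equation}\label{eq:induction}
|\cP\cap W|\ll_{d,\eps}X^{\delta+\eps}
\end{equation}
uniformly over irreducible $\overline K$-subvarieties $W\subset\Aff^{2r}$ of dimension $w$ and degree at most $d$. The case $w=0$ is trivial, and the case $w=2r$ is the theorem. Let $w\ge1$. We may assume that $X$ is large, that $\eps<1$, and that the closure $\overline{M'}$ is cut out by polynomials of degree at most $d$.

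\smallskip\noindent\emph{Reduction to good families.}
Let $y$ be the space of polynomials of degree at most $d$ that vanish on $\cP\cap W$. If some member of $y$ does not vanish on $W$, then \eqref{eq:induction} follows from B\'ezout's inequality and induction. Otherwise $W$ is the zero set $W_y$ of $y$, because a variety of degree at most $d$ is cut out as a set by polynomials of degree at most $d$. In this case $W\subset\overline{M'}$, and $W$ contains an independent point. The space $y$ is defined by vanishing at a bounded number of points of $\cP$. So it is a $K$-point of height $O(\log X)$ on one of finitely many Grassmannians.

Let $\mathcal Y$ be the set of all $K$-points $y$ of these Grassmannians for which $W_y$ is geometrically irreducible of dimension $w$, lies in $\overline{M'}$, and contains an independent point. This set does not depend on $X$. By Noetherian induction, it suffices to take an irreducible closed set $Y$ in which $\mathcal Y\cap Y$ is dense, and to prove \eqref{eq:induction} for the $W_y$ with $y$ in a dense open subset of $Y$ and $h(y)\ll\log X$.

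The first two conditions defining $\mathcal Y$ are constructible. So after shrinking $Y$ to a smooth affine variety, they hold for every $y\in Y$, and the total space of the $W_y$ is geometrically irreducible. This total space contains an independent point, so its very general point is independent. By generic smoothness, after shrinking $Y$ again, the nonvanishing locus $U$ of a suitable polynomial on the reduced total space is a good family. The points of $\cP$ on $W_y\setminus U_y$ are counted by induction. It remains to bound $\cQ:=\cP\cap U_y$.

\smallskip\noindent\emph{Random congruences.}
Put $\eta:=\eps/2$. Choose $k$ with $(\delta+\eta)(1+w/k)\le\delta+\eps$, and put $T:=X^{(\delta+\eta)/k}$. We may assume that $y$ lies in the open set $Y^\circ$ of Proposition \ref{prop:cell}, applied with $C$ enlarged so that $h(y)\le C\log X$.

Let $\omega=(\p,u)$, where $\p$ is chosen uniformly among the primes of prime norm $p\in[T,2T]$, and then $u$ is chosen uniformly in $\FF_p^{2r}$. Put $\phi_\omega(z):=u\cdot z\bmod\p$ if $z$ is regular at $(\p,u)$, and $\phi_\omega(z):=\ast$ otherwise. Thus we may take $L\asymp T$.

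There are $\gg T/\log T$ choices of $\p$. All our heights are $O(\log T)$. So for given $z\ne z'$ in $\cQ$, there are only $O(1)$ choices of $\p$ at which $(y,z)$ or $(y,z')$ is not integral on $U$, or at which $z\equiv z'$. For any other $\p$, the probability that $z$ is irregular is at most $1/p$, and so is the probability that $u\cdot z\equiv u\cdot z'$. Hence $\phi_\omega(z)=\ast$ with probability $o(1)$, and \eqref{eq:collision} holds with $\kappa\ll\log X$.

With probability $1-o(1)$ over $(z,\bom)\in\cQ\times\Omega^k$, the $k$ norms are distinct and no value $\phi_{\omega_l}(z)$ is $\ast$. The product of the norms lies between $X^{\delta+\eta}$ and $2^kX^{\delta+\eta}\le X^2$. Proposition \ref{prop:cell} then places the cell of $z$ in a proper intersection of $W_y$ with a hypersurface of degree at most $d_0$. Assign to the cell the components of this intersection. Lemma \ref{lem:partition}, with $dd_0$ in place of $d$, and the induction hypothesis give
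\[
|\cQ|\ll T^{k+w}+(\log X)^{k+w}X^{\delta+\eps/2}\ll X^{\delta+\eps}.\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{lemma}\label{lem:height}
Assume Hypothesis V. Every curve counted by $\cN_r(X,C)$ is isomorphic over $K$ to $E_z$ for an independent point $z\in M(K)$ with $h(z)\ll\log X$.
\end{lemma}

\begin{proof}
At a prime of good reduction, $v(j)$ is a nonnegative multiple of $3$ and $v(j-1728)$ is a nonnegative multiple of $2$. So Hypothesis V for $\PP^1$ and the divisor $\{0,1728,\infty\}$ gives
\[
(1-\eps)h(j)\le\bigl(\tfrac13+\tfrac12\bigr)h(j)+\log R(E)+O(1).
\]
Hence $h(j)\ll\log X$. Over $\overline K$, the curve has a short Weierstrass equation of height $O(\log X)$. By the usual comparison of naive and canonical heights, the $r$ given points have coordinates of height $O(\log X)$ on it. The coordinates of $z$ are fixed rational functions of these data.
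\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:twists}]
Combine Lemma \ref{lem:height} with Theorem \ref{thm:count}. For Theorem \ref{thm:main}, take $M'=M$ and $\delta=\theta_r$, using Corollary \ref{cor:positive}(i). For Theorem \ref{thm:twists}, take $M'=\{j=j(E_0)\}$ and $\delta=1/(r+1)$, using Corollary \ref{cor:positive}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
If (ii) fails, Corollary \ref{cor:positive}(iii) lets us take $\delta=0$ in Theorem \ref{thm:count}. Then $\cN_r(X,C)\ll X^\eps$ for every $K$, $C$, and $\eps$, so (i) fails.

Conversely, suppose that (ii) holds. The curve and its $r$ points are defined over a finitely generated $\overline\Q$-algebra. On a dense open subset of its spectrum, the types of the singular fibers and the intersection numbers of the sections are constant, and hence so is the height pairing. So we may assume that the curve and its points are defined over $K(t)$, for a number field $K$ containing a place $t_0\neq\infty$ of bad reduction. Let $n$ be the number of geometric bad places.

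Specialize at $t=t_0+p$, for rational primes $p\in[T,2T]$ with $T$ large. The points have height $O(\log T)$, and they remain independent by Silverman's specialization theorem \cite[Theorem III.11.4]{Sil94}. The specialized curve has $R\ll T^n$. By \eqref{eq:bad} it has bad reduction above $p$, so each isomorphism class arises from $O(1)$ primes. Therefore $\cN_r(X,C)\gg X^{1/n}/\log X$ for suitable $C$. This proves (i), and also the lower bound in Remark \ref{rmk:sharp}.
\end{proof}

\end{document}
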